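\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ec}{\eta^{\mathrm c}}
\newcommand{\dc}{\delta^{\mathrm c}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\tcb}{t_{\mathrm{cb}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Complete Dobrushin Inequalities:\\
Contracting Relative Entropy with the Diamond Norm}
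\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain that mixes in total variation also contracts relative entropy,
at a rate that does not depend on the number of states. The same is true of an
isolated quantum system with a unique equilibrium. When the system is
entangled with a reference, or has conserved quantities, the known criteria
ask for more: a bound on the index, a comparison in the completely positive
order, or a hyperboundedness estimate.

We prove a dimension-free inequality that covers these cases. If a channel is
at diamond distance $2\delta$ from its equilibrium projection and has GNS
contraction coefficient $s$, then its complete entropy contraction coefficient
is at most $(\sqrt\delta+\sqrt{12}\,s)^2$. Neither term can be omitted, and
the coefficient of $\sqrt\delta$ is optimal. For unital or GNS-symmetric
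channels the diamond distance alone suffices. The proof shows that relative
entropy is, up to universal constants, a real interpolation functional between
the trace norm and the Bogoliubov--Kubo--Mori norm. We apply the inequality to
mixing times of quantum Markov semigroups and to unitary designs.
\end{abstract}

\section{Introduction}

There are two common ways of saying that a noisy process forgets its input.
One bounds the distance of every output from equilibrium. The other asks that
the process destroy a fixed \emph{fraction} of the information in every input,
however much or little there is. For Markov chains, the first implies the
second: the contraction coefficient of relative entropy is at most Dobrushin's
coefficient, which is that of total variation~\cite{CIRRSZ}. Hirche and
Tomamichel~\cite{HT} proved the same inequality for quantum channels, using
Frenkel's integral formula~\cite{Frenkel}.

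That inequality is void as soon as the channel has two different fixed states,
since Dobrushin's coefficient then equals $1$. This happens whenever there is
a conserved quantity, and whenever the channel acts on only one part of a
larger system.

\medskip\noindent\textbf{Complete Entropy Contraction.}
In these situations the equilibrium depends on the input. It has the form
$E\rho$, where $E$ is dual to a conditional expectation, and one looks for the
least $\eta$ such that
\[
  D(\Phi\rho\,\|\,E\rho)\le\eta\,D(\rho\,\|\,E\rho)
  \qquad\text{for all states }\rho .
\]
The \emph{complete} coefficient $\ec$ is the least constant that remains valid
after tensoring with an idle system of any dimension~\cite{GJL,GR}. It
controls the decay of mutual information with a quantum reference. It is also
stable under tensor products, whereas ordinary contraction coefficients need
not be~\cite{Cao}.

\medskip\noindent\textbf{Order Bounds vs.\ Distance Bounds.}
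Gao and Rouz\'e~\cite{GR} bounded $\ec$ in terms of the spectral gap and the
index of $E$, a quantity that is typically exponential in the size of a
many-body system. Gao, Junge, LaRacuente and Li~\cite{GJLL} made the
dependence on the index logarithmic under detailed balance, using mixing in
the completely positive order. Gao and Guo~\cite{GG} removed detailed balance.
Gao and Wang~\cite{GW} asked whether the index assumption could be weakened,
and replaced it with conditional hyperboundedness. There is also a
Doeblin-type criterion, which needs a lower bound on the channel in the
completely positive order~\cite{HGNW}.

None of these hypotheses follows, with constants independent of the dimension,
from the operational statement that $\Phi$ is hard to distinguish from $E$.
They can all be destroyed by events of arbitrarily small probability.

\medskip\noindent\textbf{Towards a Complete Dobrushin Inequality.}
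This leaves the following question, which to our knowledge has remained
unanswered even for unital channels.
\begin{quote}
\emph{Does a small diamond distance $\|\Phi-E\|_\diamond$ imply complete
contraction of relative entropy, with no dependence on the dimension or the
index?}
\end{quote}
Continuity bounds for entropy do not answer it, because they give an additive
error that grows with the dimension. The argument of~\cite{HT} applies the
trace-norm contraction to the normalised positive and negative parts of
$\rho-\gamma\sigma$. In the present setting these two states have different
equilibria in general, so their distance need not contract.

\medskip\noindent\textbf{Our Contribution.}
We answer the question. Let $\dc=\frac12\|\Phi-E\|_\diamond$, and let $s$ be
the GNS contraction coefficient, the quantum counterpart of the second
singular value. Theorem~\ref{thm:main} gives the upper bound in
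\begin{equation}\label{eq:intro}
  s^2\;\le\;\ec\;\le\;\bigl(\sqrt{\dc}+\sqrt{12}\,s\bigr)^2 .
\end{equation}
The answer is positive for every channel that commutes with the modular group
of a faithful equilibrium state, in particular for all unital and all
GNS-symmetric channels: for these, $\ec\le63\,\dc$. In general the answer is
negative, and by~\eqref{eq:intro} the coefficient $s$ is the only obstruction.
Theorem~\ref{thm:weak} treats weak noise. It shows that $\dc<1$ and $s<1$
already force $\ec<1$, with an explicit dimension-free gap. It also contains
the logarithmic index bound of~\cite{GG}, up to a universal constant.

Both theorems rest on a description of relative entropy that involves no
channel. Writing $\|\cdot\|_\sigma$ for the Bogoliubov--Kubo--Mori norm, we
show that $D(\rho\|\sigma)$ agrees up to universal constants with
\[
  \int_0^1\ \inf_{\rho-\sigma=A+B}
  \Bigl(\|A\|_\sigma^2+\frac{\|B\|_1}{t}\Bigr)\dd t .
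\]
This expression can be transported along linear maps that are not positive,
such as $\Phi-E$.

We give two applications. For GNS-symmetric or unital quantum Markov
semigroups, the complete half-life of relative entropy is at most a universal
multiple of the diamond mixing time. For unitary designs, additive error
$\varepsilon$ guarantees a fraction $1-32\varepsilon$ of the entropy increase
caused by the Haar twirl, on every input.

\medskip\noindent\textbf{Synopsis.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:interp} proves the
interpolation theorem and the two contraction theorems.
Sections~\ref{sec:semigroups} and~\ref{sec:designs} treat semigroups and
designs. Section~\ref{sec:related} compares our hypotheses with earlier ones,
and Section~\ref{sec:concl} lists what remains open. Proofs of the auxiliary
statements are in the appendix.

\section{Preliminaries}\label{sec:prelim}

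\noindent\textbf{States and Weighted Norms.}
All Hilbert spaces are finite-dimensional and logarithms are natural. We write
$D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. For Hermitian $B$, the
positive and negative parts are $B_\pm\ge0$, and $\ind{B>\tau}$ denotes a
spectral projection. A positive definite matrix
$\sigma=\sum_ip_i\ket i\bra i$ determines two Hilbert norms,
\[
  [X]_\sigma^2=\tr X^*\sigma^{-1}X,
  \qquad
  \|X\|_\sigma^2=\tr X^*J_\sigma(X)=\sum_{i,j}c(p_i,p_j)\,|X_{ij}|^2 ,
\]
where
\[
  J_\sigma(X)=\int_0^\infty(\sigma+v)^{-1}X(\sigma+v)^{-1}\dd v,
  \qquad
  c(p,q)=\frac{\log p-\log q}{p-q},\qquad c(p,p)=\frac1p .
\]
The first is dual to the GNS norm $(\tr\sigma A^*A)^{1/2}$ under the trace
pairing. The second is the \emph{Bogoliubov--Kubo--Mori (BKM) norm}. The map
$J_\sigma$ is the derivative of the logarithm at $\sigma$. It preserves
positivity, and $J_\sigma(\sigma)=I$. The integral formula also gives, for
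$a>0$,
\begin{equation}\label{eq:mono}
  \omega\ge a\sigma\quad\Longrightarrow\quad
  \|X\|_\omega^2\le a^{-1}\|X\|_\sigma^2 .
\end{equation}

The next lemma is a standard instance of quadratic interpolation; compare
\cite{LR,Wirth}.

\begin{lemma}\label{lem:gns}
Let $T$ be a linear map with $T(X^*)=(TX)^*$ and
$[TX]_\sigma\le\lambda[X]_\sigma$ for all $X$. Then
$\|TX\|_\sigma\le\lambda\|X\|_\sigma$ for all $X$.
\end{lemma}

\noindent\textbf{Channels and Their Equilibria.}
Channels are completely positive and trace preserving, and $\Phi^\dagger$ is
the trace adjoint of $\Phi$.

\begin{definition}
An \emph{equilibrium projection} is a channel $E$ that fixes a faithful state
and whose adjoint is a conditional expectation onto a unital $*$-subalgebra.
Its fixed states are \emph{equilibrium states}. A channel $\Phi$ is
\emph{compatible} with $E$ if $\Phi E=E\Phi=E$. The \emph{index} $C(E)$ is the
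least $C$ such that $\rho\le C\,(E\otimes\id_n)\rho$ for all $n$ and all
$\rho\ge0$.
\end{definition}

The basic examples are $E(X)=\tr(X)\,\sigma$ and the average over a compact
group of unitaries. Throughout, $E\ne\id$ is an equilibrium projection and
$\Phi$ is compatible with it. We use the following standard facts, for which
see~\cite[Section~2]{GG}. The index is finite, and
$\rho\mapsto D(\rho\|E\rho)$ is continuous. It therefore suffices to prove
contraction inequalities for faithful $\rho$, in which case $E\rho$ is
faithful as well. If $\sigma$ is a faithful equilibrium state, then $E$ is an
orthogonal projection for $[\cdot]_\sigma$.

\begin{definition}\label{def:coeff}
For $\gamma\ge1$ and a faithful equilibrium state $\sigma$, put
\[
  \eta=\sup_{\rho\ne E\rho}\frac{D(\Phi\rho\|E\rho)}{D(\rho\|E\rho)},
  \qquad
  \delta_\gamma=\max_\rho\,\tr(\Phi\rho-\gamma E\rho)_+,
  \qquad
  s=\max_{X\neq0}\frac{[(\Phi-E)X]_\sigma}{[X]_\sigma},
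\]
where $\rho$ ranges over states. The complete versions $\ec$ and $\dc_\gamma$
are the suprema over $n$ of the same quantities for $\Phi\otimes\id_n$ and
$E\otimes\id_n$. We abbreviate $\delta=\delta_1$ and $\dc=\dc_1$.
\end{definition}

Thus $\delta=\frac12\max_\rho\|\Phi\rho-E\rho\|_1$ and
$\dc=\frac12\|\Phi-E\|_\diamond$. By duality, $s$ is the GNS operator norm of
$\Phi^\dagger-E^\dagger$. It lies in $[0,1]$, does not depend on $\sigma$, and
is unchanged by tensoring with $\id_n$~\cite[Proposition~2.2]{GG}.

We call $\Phi$ \emph{covariant} if it commutes with
$X\mapsto\sigma^{it}X\sigma^{-it}$ for all real $t$ and some faithful
equilibrium state $\sigma$. This is automatic when $\Phi$ and $E$ are unital,
since we can take $\sigma$ maximally mixed. We call $\Phi$
\emph{GNS-symmetric} if it is self-adjoint for $[\cdot]_\sigma$. It is well
known that GNS-symmetric channels are covariant.

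\section{Interpolating Relative Entropy}\label{sec:interp}

Until Section~\ref{sec:channels}, we fix a faithful state $\sigma$ and an
arbitrary state $\rho$, and we write $X=\rho-\sigma$.

\subsection{Background: Relative Entropy along a Segment}

For $0\le t<1$, let $\omega_t=\sigma+tX$ and $g(t)=\|X\|_{\omega_t}^2$. The
use of this function to study contraction follows~\cite{GR}.

\begin{lemma}\label{lem:segment}
The function $t\,g(t)$ is nondecreasing, the function $(1-t)g(t)$ is
nonincreasing, and
\[
  D(\rho\|\sigma)=\int_0^1(1-t)\,g(t)\dd t,
  \qquad
  D(\sigma\|\omega_{1/2})=\int_0^{1/2}t\,g(t)\dd t .
\]
\end{lemma}

\subsection{Decomposing a Difference of States}

We first show that every decomposition of $X$ gives an upper bound on $g$.

\begin{lemma}\label{lem:pointwise}
Let $X=A+B$ with $A,B$ Hermitian. For $0<t<1$, put
$b=\frac{1-t}{t}\tr B_++\tr B_-$. Then
\[
  \sqrt{(1-t)g(t)}\le\|A\|_\sigma+\sqrt b
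  \qquad\text{and}\qquad
  (1-t)g(t)\le\|A\|_\sigma^2+2b .
\]
\end{lemma}

\begin{proof}
We have $\omega_t-tX=\sigma\ge0$ and $\omega_t+(1-t)X=\rho\ge0$. Applying the
positive map $J_{\omega_t}$ shows that $W=J_{\omega_t}(X)$ satisfies
$-I/(1-t)\le W\le I/t$. By Cauchy--Schwarz for the BKM inner product at
$\omega_t$,
\[
  g(t)=\tr AW+\tr BW
  \le\|A\|_{\omega_t}\sqrt{g(t)}+\frac{\tr B_+}{t}+\frac{\tr B_-}{1-t}.
\]
Since $\omega_t\ge(1-t)\sigma$, inequality~\eqref{eq:mono} gives
$\|A\|_{\omega_t}\le\|A\|_\sigma/\sqrt{1-t}$. Hence $G=(1-t)g(t)$ satisfies
$G\le\|A\|_\sigma\sqrt G+b$. Solving this quadratic inequality gives the first
claim. The second follows from
$\|A\|_\sigma\sqrt G\le(\|A\|_\sigma^2+G)/2$.
\end{proof}

The main step is to find decompositions whose cost is controlled by
$D(\rho\|\sigma)$. For commuting states one takes $B=(\rho-u\sigma)_+$, the
part of $\rho$ on which the likelihood ratio exceeds $u$. In general, we
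truncate each matrix entry at its own level.

Let $\sigma=\sum_ip_i\ket i\bra i$ and
$\rho=\sum_ar_a\ket{\phi_a}\bra{\phi_a}$ be orthonormal eigendecompositions.
Matrix entries always refer to the basis $\ket i$. Put
$w_{ia}=|\langle i|\phi_a\rangle|^2$ and
$h(r,p)=r\log(r/p)-r+p\ge0$. Expanding the trace gives the
Nussbaum--Szko{\l}a identity~\cite{NS}
\begin{equation}\label{eq:ns}
  D(\rho\|\sigma)=\sum_{i,a}w_{ia}\,h(r_a,p_i).
\end{equation}

\begin{definition}\label{def:split}
For $\tau>0$, let $\Delta(\tau)=\ind{\rho>\tau}-\ind{\sigma>\tau}$. For
$u\ge1$, define $A_u$ and $B_u$ by
\[
  (A_u)_{ij}=\int_0^{u\,m_{ij}}\Delta(\tau)_{ij}\dd\tau,
  \qquad
  (B_u)_{ij}=\int_{u\,m_{ij}}^\infty\Delta(\tau)_{ij}\dd\tau,
  \qquad m_{ij}=\max(p_i,p_j).
\]
\end{definition}

Both matrices are Hermitian, and $A_u+B_u=\int_0^\infty\Delta(\tau)\dd\tau=X$.
Comparing two operators through the Hilbert--Schmidt distances of their
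spectral projections goes back to Connes~\cite{Connes}. With a logarithmic
weight, this comparison computes relative entropy exactly.

\begin{lemma}\label{lem:layers}
We have
\[
  D(\rho\|\sigma)
  =\sum_{i,j}\int_0^\infty|\Delta(\tau)_{ij}|^2
    \Bigl|\log\frac{\tau}{p_i}\Bigr|\dd\tau
  \;\ge\;\frac12\sum_{i,j}\Bigl|\log\frac{p_i}{p_j}\Bigr|
    \int_0^\infty|\Delta(\tau)_{ij}|^2\dd\tau .
\]
\end{lemma}

\begin{proof}
Since $\ket i$ is an eigenvector of $\sigma$,
\[
  \sum_j|\Delta(\tau)_{ij}|^2=\bigl\|\Delta(\tau)\ket i\bigr\|^2
  =\sum_aw_{ia}\,\bigl|\ind{r_a>\tau}-\ind{p_i>\tau}\bigr| .
\]
The integral of $|\log(\tau/p)|$ over the interval between $p$ and $r$ is
$h(r,p)$, whichever endpoint is larger. So the equality follows
from~\eqref{eq:ns}. For the inequality, symmetrise in $i$ and $j$, and use
$|\log(\tau/p_i)|+|\log(\tau/p_j)|\ge|\log(p_i/p_j)|$.
\end{proof}

\begin{proposition}\label{prop:split}
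For every $u\ge1$ we have $B_u\ge0$. Moreover,
\[
  \int_1^\infty\tr B_u\,\frac{\mathrm du}{u}\le D(\rho\|\sigma)
  \qquad\text{and}\qquad
  \int_1^\infty\|A_u\|_\sigma^2\,\frac{\mathrm du}{u^2}
  \le12\,D(\rho\|\sigma).
\]
\end{proposition}

\begin{proof}
\emph{The matrices $B_u$.} If $\tau\ge u\,m_{ij}$, the $(i,j)$ entry of
$\ind{\sigma>\tau}$ vanishes. Therefore
\[
  B_u=\int_0^\infty
  \ind{u\sigma\le\tau}\;\ind{\rho>\tau}\;\ind{u\sigma\le\tau}\dd\tau\;\ge\;0,
\]
and $\tr B_u=\sum_{i,a}w_{ia}(r_a-up_i)_+$. The integral
$\int_1^\infty(r-up)_+\,\mathrm du/u$ equals $h(r,p)$ if $r>p$, and $0$
otherwise. The first estimate now follows from~\eqref{eq:ns}.

\smallskip
\emph{The matrices $A_u$.} For $x>1$ we have
$\frac{x\log x}{x-1}=\log x+\frac{\log x}{x-1}\le\log x+1$. Hence
$c(p_i,p_j)\le(1+|\log(p_i/p_j)|)/m_{ij}$, and so
$\|A_u\|_\sigma^2\le S_1(u)+S_2(u)$, where
\[
  S_1(u)=\sum_{i,j}\frac{|(A_u)_{ij}|^2}{m_{ij}},
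  \qquad
  S_2(u)=\sum_{i,j}\Bigl|\log\frac{p_i}{p_j}\Bigr|\,
  \frac{|(A_u)_{ij}|^2}{m_{ij}} .
\]

We estimate $S_1$ row by row. If $p_j\le p_i$, then
$(A_u)_{ij}=\bra i\bigl(\min(\rho,up_i)-p_iI\bigr)\ket j$, where the minimum
is taken by functional calculus. By symmetry, $S_1(u)$ is at most twice the
sum over such pairs. For each $i$, we then extend the sum of the squared
entries of $\min(\rho,up_i)-p_iI$ to all $j$. This gives
\[
  S_1(u)\le2\sum_{i,a}w_{ia}\frac{(\min(r_a,up_i)-p_i)^2}{p_i}.
\]
Let $k(r,p)=p^{-1}\int_1^\infty(\min(r,up)-p)^2\,\mathrm du/u^2$. If $r\le p$,
then $k(r,p)=(r-p)^2/p\le2h(r,p)$, because $\partial_r^2h\ge1/p$ on $(0,p]$.
If $r=xp$ with $x>1$, then
\[
  \frac{k(r,p)}{p}=\int_1^x\frac{(u-1)^2}{u^2}\dd u+\frac{(x-1)^2}{x}
  =2(x-1-\log x)\le2(x\log x-x+1),
\]
where the last step is the integral of $1-1/x\le\log x$. So $k\le2h$ in both
cases, and~\eqref{eq:ns} gives
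$\int_1^\infty S_1(u)\,\mathrm du/u^2\le4D(\rho\|\sigma)$.

We estimate $S_2$ entry by entry. Hardy's inequality~\cite[Theorem~327]{HLP}
states that $\int_0^\infty|\int_0^vf|^2\,\mathrm dv/v^2\le4\int_0^\infty|f|^2$.
Substituting $v=u\,m_{ij}$, we obtain
\[
  \int_1^\infty\frac{|(A_u)_{ij}|^2}{m_{ij}}\frac{\mathrm du}{u^2}
  =\int_{m_{ij}}^\infty\Bigl|\int_0^v\Delta(\tau)_{ij}\dd\tau\Bigr|^2
   \frac{\mathrm dv}{v^2}
  \le4\int_0^\infty|\Delta(\tau)_{ij}|^2\dd\tau .
\]
Multiply by $|\log(p_i/p_j)|$, sum over $i$ and $j$, and apply
Lemma~\ref{lem:layers}. The result is
$\int_1^\infty S_2(u)\,\mathrm du/u^2\le8D(\rho\|\sigma)$.
\end{proof}

\subsection{The Interpolation Theorem}

For $t>0$, consider the following variant of Peetre's
$K$-functional~\cite{BL}:
\[
  \mathcal K_\sigma(t,X)=
  \inf\bigl\{\|A\|_\sigma^2+t^{-1}\|B\|_1\ :\ X=A+B,\ A=A^*,\ B=B^*\bigr\}.
\]

\begin{theorem}\label{thm:K}
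For every faithful state $\sigma$ and every state $\rho$,
\[
  \tfrac12\,D(\rho\|\sigma)\le\int_0^1\mathcal K_\sigma(t,\rho-\sigma)\dd t
  \le13\,D(\rho\|\sigma).
\]
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:pointwise} we have $b\le\|B\|_1/t$. Hence
$(1-t)g(t)\le2\mathcal K_\sigma(t,X)$, and Lemma~\ref{lem:segment} gives the
first inequality. For the second, use $X=A_{1/t}+B_{1/t}$, substitute $u=1/t$,
and apply Proposition~\ref{prop:split}.
\end{proof}

The next statement is an analogue of the Marcinkiewicz interpolation theorem.
The map $T$ is not assumed to be positive.

\begin{theorem}\label{thm:interp}
Let $T$ be a linear map between matrix algebras that preserves Hermitian
matrices, and let $\sigma,\sigma'$ be faithful states. Suppose that
\[
  \|TA\|_{\sigma'}\le\lambda\|A\|_\sigma\quad\text{for }A=A^*,
  \qquad
  \tr(TB)_\pm\le\theta\tr B\quad\text{for }B\ge0 .
\]
If $\rho$ and $\rho'=\sigma'+T(\rho-\sigma)$ are states, then
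\[
  D(\rho'\|\sigma')\le\bigl(\sqrt\theta+\sqrt{12}\,\lambda\bigr)^2
  D(\rho\|\sigma).
\]
\end{theorem}

\begin{proof}
Let $\tilde g$ be the function of Lemma~\ref{lem:segment} for the pair
$(\rho',\sigma')$. Apply Lemma~\ref{lem:pointwise} to
$\rho'-\sigma'=TA_{1/t}+TB_{1/t}$. Since $B_{1/t}\ge0$, we get
\[
  \sqrt{(1-t)\tilde g(t)}\le
  \lambda\|A_{1/t}\|_\sigma+\sqrt{\theta\,t^{-1}\tr B_{1/t}} .
\]
Take norms in $L^2(0,1)$. The left side has norm $\sqrt{D(\rho'\|\sigma')}$.
By Proposition~\ref{prop:split}, the two terms on the right have norms at most
$\lambda\sqrt{12D(\rho\|\sigma)}$ and $\sqrt{\theta D(\rho\|\sigma)}$.
\end{proof}

\subsection{Contraction by Channels}\label{sec:channels}

We return to a channel $\Phi$ compatible with $E$, and to the coefficients of
Definition~\ref{def:coeff}.

\begin{theorem}[Complete Dobrushin inequality]\label{thm:main}
We have
\[
  \eta\le\bigl(\sqrt\delta+\sqrt{12}\,s\bigr)^2
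  \qquad\text{and}\qquad
  \ec\le\bigl(\sqrt{\dc}+\sqrt{12}\,s\bigr)^2 .
\]
\end{theorem}

\begin{proof}
Let $\rho$ be faithful, and put $\sigma'=\sigma=E\rho$ and $T=\Phi-E$. Then
$\sigma+T(\rho-\sigma)=\Phi\rho$. By Lemma~\ref{lem:gns}, the first hypothesis
of Theorem~\ref{thm:interp} holds with $\lambda=s$. For $B\ge0$ the matrix
$TB$ is traceless, so $\tr(TB)_-=\tr(TB)_+\le\delta\tr B$. This proves the
first inequality. For the second, apply the first to $\Phi\otimes\id_n$, which
has the same value of $s$.
\end{proof}

Under covariance, the second term is controlled by the first.

\begin{lemma}\label{lem:cov}
If $\Phi$ is covariant, then $s^2\le4\dc$. If $\Phi$ is GNS-symmetric, then
$s\le2\dc$.
\end{lemma}

Since $(1+\sqrt{48})^2<63$, we obtain the following.

\begin{corollary}\label{cor:cov}
If $\Phi$ is covariant, then $\ec\le63\,\dc$. If $\Phi$ is GNS-symmetric, then
$\ec\le\dc\bigl(1+\sqrt{48\,\dc}\bigr)^2$.
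\end{corollary}

To test the sharpness of Theorem~\ref{thm:main} we use two lower bounds. The
first expresses the known GNS obstruction to complete entropy decay, see
\cite{GGBKM,LWW} for semigroups. The second is the usual consequence of
Pinsker's inequality.

\begin{proposition}\label{prop:lower}
We have $\ec\ge s^2$ and $\ec\ge2(\dc)^2/\log C(E)$.
\end{proposition}

\begin{example}\label{ex:sharp}
The coefficient of $\sqrt{\dc}$ cannot be lowered, whatever constant
multiplies $s$. On $\mathbb C^d$, let $E(X)=\tr(X)I/d$ and
$\Phi=(1-p)E+p\,\id$. Then $\dc\le p$ and $s=p$. A pure input has output
entropy at most $(1-p)\log d+\log2$, so $\ec\ge p-\log2/\log d$. Now let
$d\to\infty$, and then $p\to0$.
\end{example}

\begin{example}\label{ex:qubit}
Without covariance, the diamond distance alone gives no contraction. On a
qubit, let $\ket\pm$ be the eigenvectors of $Q=\ket0\bra1+\ket1\bra0$. For
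$0<\alpha<\pi/4$, let $\psi_\pm$ be the pure states with vectors
$\cos\alpha\ket0\pm\sin\alpha\ket1$. Put
\[
  \Phi(X)=\bra+X\ket+\,\psi_++\bra-X\ket-\,\psi_-,\qquad
  \sigma=\operatorname{diag}(\cos^2\alpha,\sin^2\alpha),\qquad
  E(X)=\tr(X)\sigma .
\]
Then $\Phi\sigma=\sigma$ and $(\Phi-E)X=\sin\alpha\cos\alpha\,\tr(QX)\,Q$. So
$\dc=\sin\alpha\cos\alpha$, which tends to $0$ with $\alpha$. However,
$X=\sigma Q$ satisfies $[X]_\sigma=[(\Phi-E)X]_\sigma=1$. Thus $s=1$, and
$\ec=1$ by Proposition~\ref{prop:lower}.
\end{example}

Theorem~\ref{thm:main} is informative only when $s$ is small. To cover all
$s<1$, we combine Proposition~\ref{prop:split} with the following estimate of
Gao and Wang, which rests on~\cite[Lemma~3.2]{GG}. It is used only in
Theorem~\ref{thm:weak}.

\begin{lemma}[{\cite[Lemma~3.3]{GW}}]\label{lem:GW}
For every state $\rho$, with $\sigma=E\rho$,
\[
  (1-s^2)\,D\Bigl(\sigma\Big\|\frac{\sigma+\Phi\rho}{2}\Bigr)
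  \le2\bigl(D(\rho\|\sigma)-D(\Phi\rho\|\sigma)\bigr).
\]
\end{lemma}

As in~\cite{GW}, we split the output entropy into a part controlled by this
lemma and a tail. The new point is that a trace-norm hypothesis controls the
tail.

\begin{theorem}\label{thm:weak}
If $\gamma\ge1$ and $\delta_\gamma<1$, then
\[
  1-\eta\;\ge\;\frac{(1-\delta_\gamma)(1-s^2)}
  {130+40\log\bigl(\gamma/(1-\delta_\gamma)\bigr)} .
\]
The same holds with $\ec$ and $\dc_\gamma$ in place of $\eta$ and
$\delta_\gamma$.
\end{theorem}

\begin{proof}
Let $\rho$ be faithful. Put $\sigma=E\rho$, $D=D(\rho\|\sigma)$,
$\beta=1-\delta_\gamma$ and $t_0=\beta^2/(300\gamma^2)$. Let $g$ be the
function of Lemma~\ref{lem:segment} for the output pair $(\Phi\rho,\sigma)$,
and let $A_u,B_u$ be given by Definition~\ref{def:split} for the input pair
$(\rho,\sigma)$.

\smallskip
\emph{The range $t<t_0$.} Let $T=\Phi-\gamma E$. Since $E(\rho-\sigma)=0$, we
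have $\Phi\rho-\sigma=T(\rho-\sigma)$. The norm of $T=(\Phi-E)-(\gamma-1)E$
for $[\cdot]_\sigma$ is at most $s+\gamma-1\le\gamma$. By Lemma~\ref{lem:gns},
its BKM norm is also at most $\gamma$. For $B\ge0$ we have
$\tr(TB)_+\le\delta_\gamma\tr B$ and $\tr(TB)_-\le\gamma\tr B$. Applying
Lemma~\ref{lem:pointwise} to $TA_u+TB_u$ with $u=t_0/t$ gives
\[
  \sqrt{(1-t)g(t)}\le\gamma\|A_{t_0/t}\|_\sigma
  +\sqrt{(\delta_\gamma/t+\gamma)\tr B_{t_0/t}} .
\]
On this range, $\delta_\gamma/t+\gamma\le(\delta_\gamma+\gamma t_0)/t$. Taking
norms in $L^2(0,t_0)$ and using Proposition~\ref{prop:split}, we get
\[
  \int_0^{t_0}(1-t)g(t)\dd t
  \le\Bigl(\gamma\sqrt{12t_0}+\sqrt{\delta_\gamma+\gamma t_0}\Bigr)^2D .
\]
The first summand in the bracket is $\beta/5$. The second is at most
$\sqrt{1-299\beta/300}\le1-299\beta/600$. Their sum is at most $1-\beta/4$, so
\begin{equation}\label{eq:tail}
  \int_0^{t_0}(1-t)g(t)\dd t\le\Bigl(1-\frac{7\beta}{16}\Bigr)D .
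\end{equation}

\smallskip
\emph{The range $t\ge t_0$.} Let $M=D(\sigma\|(\sigma+\Phi\rho)/2)$. By
Lemma~\ref{lem:segment}, $M\ge\int_{1/4}^{1/2}t\,g(t)\dd t\ge g(1/4)/16$. The
same lemma gives $g(t)\le g(1/4)/(4t)$ for $t\le1/4$, and
$(1-t)g(t)\le\frac34g(1/4)$ for $t\ge1/4$. Hence
\begin{equation}\label{eq:body}
  \int_{t_0}^1(1-t)g(t)\dd t
  \le\Bigl(4\log\frac1{4t_0}+9\Bigr)M\le\Lambda M,
  \qquad\Lambda=27+8\log\frac\gamma\beta .
\end{equation}

\smallskip
\emph{Conclusion.} We may assume $s<1$. Let $L=D-D(\Phi\rho\|\sigma)$. Adding
\eqref{eq:tail} and~\eqref{eq:body}, and using Lemma~\ref{lem:GW}, we obtain
\[
  D-L\le\Bigl(1-\frac{7\beta}{16}\Bigr)D+\frac{2\Lambda}{1-s^2}\,L .
\]
So $L\ge7\beta(1-s^2)D/(16(1+2\Lambda))$. Since
$\frac{16}7(1+2\Lambda)\le130+40\log(\gamma/\beta)$, the first claim follows.
The bound is decreasing in $\delta_\gamma$, so applying it to every
$\Phi\otimes\id_n$ gives the complete version.
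\end{proof}

\section{Case Study I: Mixing Times of Quantum Markov Semigroups}
\label{sec:semigroups}

Entropy decay is a standard tool for bounding mixing times. In this section we
prove a converse that allows arbitrary reference systems and fixed-point
algebras.

\subsection{Background: Three Time Scales}

Let $(P_t)_{t\ge0}$ be a continuous semigroup of channels that converges to
$E$. Every $P_t$ is then compatible with $E$.

\begin{definition}
The \emph{diamond mixing time} $\tmix$, the \emph{relaxation time} $\trel$ and
the \emph{entropy half-life} $\tent$ are the first times $t$ at which,
respectively,
\[
  \|P_t-E\|_\diamond\le\tfrac12,\qquad s(P_t)\le\tfrac12,\qquad
  \ec(P_t)\le\tfrac12 .
\]
We write $t_*=\max(\tmix,\trel)$.
\end{definition}

For GNS-symmetric semigroups, it is proved in~\cite{GJLL} that
$\ec(P_t)\le e^{-t/\tcb}$. Here $\tcb$ is the first time at which
$0.9\,E\le P_t\le1.1\,E$ in the completely positive order. One always has
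$\tmix\le\tcb$, and the ratio can be of the order of the logarithm of the
dimension (Proposition~\ref{prop:star}).

\subsection{Entropy Decay from Diamond Mixing}

\begin{theorem}\label{thm:semigroup}
For all $t\ge0$ we have $\ec(P_t)\le8\cdot2^{-t/t_*}$. Moreover,
\[
  \tfrac13\,\tent\;\le\;t_*\;\le\;
  \max\bigl\{2,\lceil\log_2(8\log C(E))\rceil\bigr\}\,\tent .
\]
If every $P_t$ is GNS-symmetric, then $t_*=\tmix$. If every $P_t$ is
covariant, then $t_*\le3\,\tmix$.
\end{theorem}

Consider a covariant semigroup on $n$ qubits with $\log C(E)$ polynomial in
$n$. By Theorem~\ref{thm:semigroup}, the times $\tmix$ and $\tent$ agree up to
a factor $O(\log n)$. In particular, polylogarithmic mixing time in diamond
norm is \emph{equivalent} to complete exponential decay of relative entropy at
an inverse polylogarithmic rate, with a universal prefactor.

\begin{remark}\label{rem:mlsi}
Because of the prefactor $8$, Theorem~\ref{thm:semigroup} is not a complete
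modified logarithmic Sobolev inequality. It gives one if
$f(t)=D(P_t\rho\|E\rho)$ is convex for every $\rho$, with every reference
system. Indeed, for $t>0$ convexity gives
$-f'(t)\ge(f(t)-f(t+\tent))/\tent\ge f(t)/(2\tent)$, and so
$\ec(P_t)\le e^{-t/(6t_*)}$. This argument is due to Brannan, Gao and
Junge~\cite{BGJ}, who use a return time in the completely positive order where
we can use $t_*$.
\end{remark}

\section{Case Study II: Approximate Unitary Designs}\label{sec:designs}

\subsection{Background: Additive and Relative Error}

A probability measure $\nu$ on $U(d)$ determines the channel
\[
  \Phi_\nu(X)=\int U^{\otimes k}X(U^*)^{\otimes k}\dd\nu(U).
\]
For the Haar measure this is an equilibrium projection $E$, and every
$\Phi_\nu$ is compatible with it. The measure $\nu$ is a $k$-design with
\emph{additive error} $\varepsilon$ if
$\|\Phi_\nu-E\|_\diamond\le\varepsilon$. It has \emph{relative error}
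$\varepsilon$ if $(1-\varepsilon)E\le\Phi_\nu\le(1+\varepsilon)E$ in the
completely positive order.

Small relative error implies entropy contraction, by convexity. Entropy decay
in turn yields small additive error, by Pinsker's inequality;
see~\cite{LaRacuente} for this approach to designs. The general passage from
additive to relative error loses a factor $d^{O(k)}$~\cite{BHH}.

\subsection{Entropy Growth under Additive Designs}

Let $H$ denote the von Neumann entropy. In the next statement the channels act
as the identity on the reference system $R$.

\begin{theorem}\label{thm:design}
Let $\nu$ be a $k$-design with additive error $\varepsilon$. For every $R$ and
every state $\rho$ on $(\mathbb C^d)^{\otimes k}\otimes R$,
\[
  H(\Phi_\nu\rho)-H(\rho)\;\ge\;(1-32\varepsilon)\bigl(H(E\rho)-H(\rho)\bigr).
\]
\end{theorem}

\begin{proof}
The channels $\Phi_\nu$ and $E$ are unital, so Corollary~\ref{cor:cov} gives
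$\ec\le63\varepsilon/2\le32\varepsilon$. By continuity we may assume that
$\rho$ is faithful. Here $E=E^\dagger$, and $\log E\rho$ lies in the range of
$E$. Hence $D(\rho\|E\rho)=H(E\rho)-H(\rho)$ and
$D(\Phi_\nu\rho\|E\rho)=H(E\rho)-H(\Phi_\nu\rho)$. Rearranging gives the
claim.
\end{proof}

The theorem applies to ensembles whose relative error is large. Haferkamp et
al.~\cite{Haferkamp} obtain additive $k$-designs on $n$ qubits by interleaving
random Clifford circuits with a number of non-Clifford gates that does not
depend on $n$. For such doped circuits, small relative error requires that
number to grow with $n$ once $k\ge4$~\cite{Leone}.
Theorem~\ref{thm:design} shows that the multiplicative entropy guarantee
already holds with a number independent of $n$.

\section{Comparison with Related Work: Order vs.\ Distance}\label{sec:related}

Gao and Guo~\cite[Theorem~1.1]{GG} prove that $1-\ec$ is at least a universal
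multiple of $(1-s^2)/(1+\log C(E))$. Up to the constant, this is the case
$\gamma=C(E)$ of Theorem~\ref{thm:weak}: we have
$\Phi\rho\le C(E)\,E\Phi\rho=C(E)\,E\rho$, also with a reference system, and
so $\dc_\gamma=0$. Theorem~\ref{thm:weak} shows that $C(E)$ can be replaced by
any $\gamma$ for which the domination $\Phi\rho\le\gamma E\rho$ holds up to an
error of trace $1/2$.

Gao and Wang~\cite[Theorem~1.1]{GW} prove that
$1-\eta\ge c(q)(1-s^2)/(1+\log M)$ for $2<q<\infty$. Here $M$ is the norm of
$\Phi^\dagger$ from $L_2$ to a conditional $L_q$ space. When the maximally
mixed state is an equilibrium, the norm of that space is
\[
  \|Y\|_{2,q}=\inf\bigl\{\|A\|_{2r}\|Z\|_q\|B\|_{2r}\ :\ Y=AZB,\
  A,B\in\operatorname{ran}E^\dagger\bigr\},
  \qquad\frac1r=\frac12-\frac1q,
\]
with Schatten norms taken for the normalised trace.

The following dephasing semigroup separates our hypothesis from both order
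bounds and hyperboundedness. On $\mathbb C^{N+1}$ with basis
$e_0,\dots,e_N$, put $v_0=e_0$ and $v_i=e^{-t}e_0+\sqrt{1-e^{-2t}}\,e_i$ for
$i\ge1$. Let $P_t$ be entrywise multiplication by the Gram matrix of
$v_0,\dots,v_N$. This is a GNS-symmetric semigroup of unital channels, and $E$
is the projection onto the diagonal matrices.

\begin{proposition}\label{prop:star}
For this semigroup, $\tmix\le\log4$ for every $N$. If $aE\le P_t\le bE$ in the
completely positive order, then $a\le e^{2t}/N$ and $b\ge e^{-2t}N$. The
hyperboundedness constant of $P_t$ satisfies
$M\ge\frac12e^{-2t}N^{1/2-1/q}$.
\end{proposition}

Thus, at any fixed time, the constants in the order and hyperboundedness
hypotheses degenerate as $N\to\infty$, while Theorem~\ref{thm:semigroup}
applies uniformly. Our results do not contain those of~\cite{GW}, however.
Tensor powers of a hypercontractive classical chain remain hypercontractive,
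but their mixing time diverges.

Finally, when $E(X)=\tr(X)\sigma$ and there is no reference system, the
inequality of~\cite{HT} gives $\eta\le2\delta$ with no term in $s$.
Example~\ref{ex:qubit} shows that this fails once a single reference qubit is
allowed.

\section{Conclusions}\label{sec:concl}

The diamond distance and the GNS coefficient together control complete entropy
contraction with universal constants, and under covariance the diamond
distance does so alone. The underlying decomposition,
Proposition~\ref{prop:split}, concerns only a pair of states. It may be useful
in other problems where a linear map is understood in the trace norm and in a
weighted quadratic norm.

Three questions remain. We have worked in finite dimensions, and
Definition~\ref{def:split} uses an eigenbasis of $\sigma$, so an extension to
general von Neumann algebras needs a further argument. The constant
$\sqrt{12}$ is probably not optimal; Proposition~\ref{prop:lower} suggests
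asking how close to $1$ it can be taken. Lastly, our semigroup bounds start
after a positive time. It would be useful to find conditions weaker than the
convexity in Remark~\ref{rem:mlsi} under which diamond mixing gives a complete
modified logarithmic Sobolev inequality.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:gns}]
We have $[Y]_\sigma^2=\sum_{i,j}|Y_{ij}|^2/p_i$ and
$[Z^*]_\sigma^2=\sum_{i,j}|Z_{ij}|^2/p_j$. For $0<x<1$, minimising entry by
entry gives
\[
  Q_x(X):=\min_{X=Y+Z}
  \Bigl(\frac{[Y]_\sigma^2}{x}+\frac{[Z^*]_\sigma^2}{1-x}\Bigr)
  =\sum_{i,j}\frac{|X_{ij}|^2}{xp_i+(1-x)p_j}.
\]
Apply $T$ to an optimal decomposition and use $(TZ)^*=T(Z^*)$. This gives
$Q_x(TX)\le\lambda^2Q_x(X)$. It remains to note that
$\int_0^1Q_x(X)\dd x=\|X\|_\sigma^2$.
\end{proof}

\section{Proofs of Section~\ref{sec:interp}}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
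By homogeneity, $t\,g(t)=\|X\|^2_{\omega_t/t}$ and
$(1-t)g(t)=\|X\|^2_{\omega_t/(1-t)}$. The matrix
$\omega_t/t=\rho+\frac{1-t}t\sigma$ decreases with $t$, and
$\omega_t/(1-t)=\sigma+\frac t{1-t}\rho$ increases with $t$. Both monotonicity
claims follow from~\eqref{eq:mono}.

Let $f(t)=D(\omega_t\|\sigma)$. Since $\tr X=0$, we have
$f'(t)=\tr X(\log\omega_t-\log\sigma)$. So $f(0)=f'(0)=0$ and $f''=g$ on
$[0,1)$. Hence $f(x)=\int_0^x(x-t)g(t)\dd t$, and monotone convergence as
$x\to1$ gives the first formula. For the second, write $\sigma=\omega_t-tX$.
Then
\[
  \frac{\mathrm d}{\mathrm dt}D(\sigma\|\omega_t)
  =-\tr\sigma J_{\omega_t}(X)=-\tr X+t\,g(t)=t\,g(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $T=\Phi-E$, and let $T^\sharp$ be its adjoint for $[\cdot]_\sigma$. Write
$\|\cdot\|_{1\to1}$ for the operator norm induced by the trace norm on all
matrices. Then $\|T\|_{1\to1}\le\|T\|_\diamond=2\dc$. If $\Phi$ is
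GNS-symmetric, then $T=T^\sharp$. So $s$ is the spectral radius of $T$, which
is at most $2\dc$.

In general, $\Phi^\sharp(X)=\sigma\,\Phi^\dagger(\sigma^{-1}X)$. If $\Phi$ is
covariant, so is $\Phi^\dagger$. By analytic continuation, $\Phi^\dagger$ then
commutes with $A\mapsto\sigma^{-1/2}A\sigma^{1/2}$. Therefore
\[
  \Phi^\sharp(X)
  =\sigma^{1/2}\,\Phi^\dagger(\sigma^{-1/2}X\sigma^{-1/2})\,\sigma^{1/2}.
\]
This map is completely positive, and it preserves the trace because
$\Phi\sigma=\sigma$. So $T^\sharp=\Phi^\sharp-E$ is a difference of two
channels, and $\|T^\sharp\|_{1\to1}\le2$. Since $s^2$ is the spectral radius
of $T^\sharp T$, we get $s^2\le4\dc$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a faithful equilibrium state $\sigma$ and a matrix $X\ne0$ with $EX=0$.
Adjoin a qubit, and for $0<r<1$ put
\[
  \sigma_r=\sigma\otimes\frac{\operatorname{diag}(1,r)}{1+r},
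  \qquad
  Z(X)=X\otimes\ket0\bra1+X^*\otimes\ket1\bra0 .
\]
For small real $z$, the matrix $\sigma_r+zZ(X)$ is a state with equilibrium
$\sigma_r$. Its image under $\Phi\otimes\id_2$ is $\sigma_r+zZ(\Phi X)$.
Expanding both relative entropies to second order in $z$ gives
\[
  \ec\ge\frac{\|Z(\Phi X)\|_{\sigma_r}^2}{\|Z(X)\|_{\sigma_r}^2}
  =\frac{\sum_{i,j}c(p_i,rp_j)\,|(\Phi X)_{ij}|^2}
        {\sum_{i,j}c(p_i,rp_j)\,|X_{ij}|^2}.
\]
As $r\to0$, we have $c(p_i,rp_j)/\log(1/r)\to1/p_i$. So the ratio tends to
$[\Phi X]_\sigma^2/[X]_\sigma^2$. Since $\Phi-E=\Phi(\id-E)$ and $\id-E$ is
the orthogonal projection onto $\ker E$, the supremum over $X$ is $s^2$.

For the second claim, let $\rho$ be a state, possibly with a reference system.
Operator monotonicity of the logarithm gives $D(\rho\|E\rho)\le\log C(E)$. By
Pinsker's inequality, $\frac12\|\Phi\rho-E\rho\|_1^2\le\ec\log C(E)$. Take the
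supremum over $\rho$.
\end{proof}

\section{Proofs of Section~\ref{sec:semigroups}}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
We have $P_{t+t'}-E=(P_t-E)(P_{t'}-E)=P_t(P_{t'}-E)$ and $EP_t=E$. It follows
that $\|P_t-E\|_\diamond$, $s(P_t)$ and $\ec(P_t)$ are submultiplicative and
nonincreasing in $t$. The first two are continuous and the third is lower
semicontinuous, so the first times in the definition are attained.

Let $k=\lfloor t/t_*\rfloor$. If $k\le2$, then $8\cdot2^{-t/t_*}\ge1$ and the
first claim is trivial. If $k\ge3$, then $\dc(P_t)\le2^{-k-1}$ and
$s(P_t)\le2^{-k}$, so Theorem~\ref{thm:main} gives
\[
  \ec(P_t)\le2^{-k}\bigl(2^{-1/2}+\sqrt{12}\cdot2^{-k/2}\bigr)^2
  \le(2+\sqrt3)\,2^{-k}\le4\cdot2^{-k}\le8\cdot2^{-t/t_*}.
\]
The bound $4\cdot2^{-k}$ at $k=3$ shows that $\tent\le3t_*$.

Conversely, $\ec(P_{k\tent})\le2^{-k}$ for every integer $k\ge1$. By
Proposition~\ref{prop:lower}, we get $s(P_{2\tent})\le1/2$. We also get
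$\dc(P_{k\tent})\le1/4$ as soon as $2^k\ge8\log C(E)$. This proves the upper
bound on $t_*$.

The last two claims follow from Lemma~\ref{lem:cov}. In the GNS-symmetric
case, $s(P_{\tmix})\le1/2$. In the covariant case,
$s(P_{3\tmix})^2\le2\|P_{3\tmix}-E\|_\diamond\le1/4$.
\end{proof}

\section{Proofs of Section~\ref{sec:related}}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Put $x=e^{-t}$, and let $G$ be the Gram matrix. It has unit diagonal,
$G_{0i}=x$ for $i\ge1$, and $G_{ij}=x^2$ for distinct $i,j\ge1$. Let $F$ be
the projection onto the span of $e_1,\dots,e_N$, and let $V=I-2F$. Then
\[
  (P_t-E)X=\frac x2\,(X-VXV)+x^2(\id-E)(FXF).
\]
Hence $\|P_t-E\|_\diamond\le x+2x^2$, which is less than $1/2$ at $x=1/4$.

Entrywise multiplication by a matrix is completely positive exactly when that
matrix is positive semidefinite. So $aE\le P_t\le bE$ means $aI\le G\le bI$.
Testing on $\xi=N^{-1/2}\sum_{i\ge1}e_i$ gives $b\ge1+(N-1)x^2\ge Nx^2$. The
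vector $y=e_0-(Nx)^{-1}\sum_{i\ge1}e_i$ has norm at least $1$, and
\[
  \langle y,Gy\rangle=\Bigl\|v_0-\frac1{Nx}\sum_{i\ge1}v_i\Bigr\|^2
  =\frac{1-x^2}{Nx^2}.
\]
Hence $a\le1/(Nx^2)$.

Finally, let $d=N+1$ and $X=\ket\xi\bra\xi$, so that $\|X\|_2=d^{-1/2}$ for
the normalised trace. Suppose that $P_tX=AZB$ with $A,B$ diagonal. Then
$\|B\xi\|^2\le(d/N)\|B\|_2^2\le2\|B\|_{2r}^2$, and likewise for $A^*$. Also
$\|Z\|_\infty\le d^{1/q}\|Z\|_q$. Therefore
\[
  x^2\le\langle\xi,(P_tX)\xi\rangle
  \le2\,d^{1/q}\,\|A\|_{2r}\|Z\|_q\|B\|_{2r}.
\]
Since $P_t^\dagger=P_t$, this gives $M\ge\frac12x^2d^{1/2-1/q}$.
\end{proof}

\end{document}
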